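\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remarks}[theorem]{Remarks}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The ergodic theorem for randomly coloured point sets]
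{A short proof of the ergodic theorem for randomly coloured point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of M\"uller and Richard on random
  colourings of uniformly discrete point sets under a proper action of a
  unimodular group. A colouring with finite-range dependencies turns an ergodic
  measure into an ergodic measure. Over a uniquely ergodic system, almost every
  colouring of every point set is generic along any given F{\o}lner sequence.
  Both statements are derived from one variance estimate, which is carried out
  on the group and involves no counting of patterns. The group need not be
  amenable, and the colour space need not be compact.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

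A disordered aperiodic solid can be described by a uniformly discrete point set
whose points carry random colours. Spatial averages in such a model are studied
through the orbit closure of the point set. The pointwise ergodic theorem
controls them for almost every member of the orbit closure, but the point set
of interest may be an exception. It is therefore important to know that, for a
uniquely ergodic orbit closure, only colourings can be exceptional.

A result of this kind goes back to Hof \cite{Hof98}, who treated percolation on
Penrose tilings by applying the law of large numbers to the colours of a fixed
tiling. His method was extended to Euclidean graphs of finite local complexity
in \cite{MR07}. Lenz \cite[Lemma~10]{Le09} obtained ergodicity in Euclidean
space without finite local complexity, but did not exclude exceptional point
sets. The general theorem is due to M\"uller and Richard
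\cite[Thm.~3.11]{MR13}. It allows for proper actions of unimodular groups,
infinitely many colours and dependencies of finite range. It has been applied
to Delone--Anderson operators in \cite{GMR15}.

The proof in \cite{MR13}, which is the only one we know in this generality,
converts an average over the group into a sum over finite patterns plus a
boundary term. It then bounds the number of these patterns by the volume
\cite[Prop.~5.1, Lemma~5.4, Prop.~5.5]{MR13}. A graph-colouring argument splits
the patterns into finitely many classes, and a law of large numbers is applied
to each class. Ergodicity is finally recovered from a criterion based on the
pointwise ergodic theorem.

The \emph{goal} of this paper is a proof which needs none of these steps. We
regard a local observable, evaluated along the orbit of a coloured point set,
as a random field indexed by the group. Since the action is proper, this field
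has finite range. Its average over a set $D$ thus has variance
$O(1/\vol(D))$, whatever the point set and whatever the shape of $D$.
Ergodicity and the absence of exceptional point sets follow from this in a few
lines each. No result of \cite{MR13} is used. The other topic of that paper,
the description of ergodicity by pattern frequencies, is independent of the
theorem and is not discussed here.

The tools are classical. The idea of first averaging out the colours of a fixed
point set is Hof's. The passage from a variance bound to almost sure
convergence along the squares is Rajchman's \cite{Ra32}, see also \cite{Ly88}.
Laplace functionals are the usual test functions for point processes
\cite{Re87}, and limits of averages over F{\o}lner sets are identified as in
\cite{KB37}. Factorisation of distant correlations is a familiar route to
ergodicity; for independent marks compare \cite[Sect.~8]{Le09} and
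\cite[Sect.~2]{AM21}. Genericity along non-tempered F{\o}lner sequences for
Bernoulli shifts over countable groups is treated in \cite[Sect.~4]{BDM20}.
Our contribution is the observation that these tools suffice, once they are
applied to the group averages themselves.

Section~\ref{sec:sets} fixes the setting and the standard facts we need.
Section~\ref{sec:col} states a law of large numbers and the ergodic theorem.
The proofs are collected in Sections~\ref{sec:proofs-sets}
and~\ref{sec:proofs-col}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dynamical systems for plain and coloured point sets}
\label{sec:sets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Spaces of point sets}

The \emph{point space} $M$ and the \emph{colour space} $\bA$ are non-empty,
locally compact, second-countable Hausdorff spaces. The following hypotheses,
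which are those of \cite[Thm.~3.11]{MR13}, are in force throughout.

\begin{ass}\label{ass:group}
  The group $T$ is locally compact, second countable, non-compact and
  unimodular. It acts continuously on $M$ from the left. The action is proper,
  so that $\{x\in T: xV\cap V'\neq\varnothing\}$ is compact for all compact
  $V,V'\subseteq M$. The topology of $M$ comes from a $T$-invariant metric $d$
  whose closed balls are compact.
\end{ass}

We put $\hM:=M\times\bA$ and $x(m,a):=(xm,a)$. For $E=M$ or $E=\hM$, let
$\cN(E)$ be the space of locally finite, integer-valued Borel measures on $E$.
It carries the \emph{vague topology}, which is generated by the maps
$f_\varphi(\lambda):=\int\varphi\,\dd\lambda$ with $\varphi\in C_c(E)$. We use
two textbook facts \cite[Sect.~3.4]{Re87}.
\begin{itemize}
\item[(V1)] The space $\cN(E)$ is Polish, and countably many $f_\varphi$ with
  $\varphi\ge0$ suffice to generate its topology.
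\item[(V2)] A subset of $\cN(E)$ is relatively compact if and only if its
  members have uniformly bounded mass on each compact subset of $E$.
\end{itemize}
Locally finite subsets of $E$ are identified with their counting measures.

Fix $r>0$, and let $\cP_r(M)$ consist of all $P\subseteq M$ that meet each open
ball of radius $r$ in at most one point. Fix a collection
$\cP\subseteq\cP_r(M)$, and let $X$ be the closure of
$\{xP:x\in T,\,P\in\cP\}$ in $\cP_r(M)$. A \emph{colouring} of $P\in X$ is an
element $\omega$ of the product space $\Omega_P:=\bA^P$. We write
\[
  P^{(\omega)}:=\{(p,\omega(p)):p\in P\},\qquad
  \hX:=\{P^{(\omega)}:P\in X,\ \omega\in\Omega_P\}\subseteq\cN(\hM).
\]
The map $\omega\mapsto P^{(\omega)}$ is continuous, since
$f_\varphi(P^{(\omega)})$ is a finite sum. Moreover
$xP^{(\omega)}=(xP)^{(\tau_x\omega)}$, where
$(\tau_x\omega)(xp):=\omega(p)$.

\begin{lemma}\label{lem:top}
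  The space $X$ is compact, $\hX$ is a Borel subset of $\cN(\hM)$, and $T$ acts
  continuously on both.
\end{lemma}

We call a function $g$ on $\hX$ \emph{local} if there is a non-empty compact
$V\subseteq M$ such that $g(P^{(\omega)})$ depends only on
$P^{(\omega)}\cap(V\times\bA)$. The space of bounded continuous functions on
$\hX$ is denoted by $C_b(\hX)$, and $\nu(f)$ stands for $\int f\,\dd\nu$.

\begin{lemma}\label{lem:test}
  There is a countable set $\cG$ of continuous local functions $\hX\to[0,1]$
  with the following property. If Borel probability measures $\nu_n,\nu$ on
  $\hX$ satisfy $\nu_n(g)\to\nu(g)$ for all $g\in\cG$, then
  $\nu_n(f)\to\nu(f)$ for all $f\in C_b(\hX)$. In particular, two Borel
  probability measures which agree on $\cG$ are equal.
\end{lemma}

\subsection{Averages over the group}

We write $\vol$ and $\dd x$ for a Haar measure on $T$. It is invariant on both
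sides, and $\vol(T)=\infty$. An \emph{exhaustion} is an increasing sequence
$(D_n)_{n\in\NN}$ of compact subsets of $T$ of positive volume whose interiors
cover $T$. Exhaustions exist because $T$ is locally compact and
$\sigma$-compact. For a function $f$ on a space on which $T$ acts, we set
\[
  v_n:=\vol(D_n),\qquad
  A_nf(z):=\frac1{v_n}\int_{D_n}\dd x\,f(xz).
\]
Note that $v_n\to\infty$. As in \cite{MR13}, a \emph{F{\o}lner sequence} is an
exhaustion with $\vol(KD_n\triangle D_n)/v_n\to0$ for every non-empty compact
$K\subseteq T$. It is \emph{tempered} if
$\sup_n\vol\big(\bigcup_{k<n}D_k^{-1}D_n\big)/v_n<\infty$.

An invariant probability measure is \emph{ergodic} if it gives measure $0$ or
$1$ to each invariant Borel set. Using almost invariant sets instead leads to
the same notion \cite[Thm.~1.3]{BM00}. We call $X$ \emph{uniquely ergodic} if
it carries just one invariant Borel probability measure.

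\begin{theorem}[Lindenstrauss {\cite[Thm.~1.2]{Li01}}]\label{thm:lind}
  Let $T$ act measurably on a standard Borel space with an ergodic invariant
  probability measure $\nu$. Then $A_nf\to\nu(f)$ holds $\nu$-almost everywhere
  for every $f\in L^1(\nu)$ and every tempered F{\o}lner sequence.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The ergodic theorem for random colourings}
\label{sec:col}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For each $P\in X$ let a Borel probability measure $\PP_P$ on $\Omega_P$ be
given. Its image on $\hX$ under $\omega\mapsto P^{(\omega)}$ is called $\nu_P$,
so that
\[
  E_f(P):=\nu_P(f)=\int_{\Omega_P}\dd\PP_P(\omega)\,f(P^{(\omega)})
\]
is the colour average of $f$. The conditions below, and their names, are taken
from \cite[Assumption~3.8]{MR13}.

\begin{ass}\label{ass:col}
  We consider four conditions on the family $(\PP_P)_{P\in X}$.
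  \begin{enumerate}
  \item \emph{$T$-covariance.} For $x\in T$ and $P\in X$, the image of $\PP_P$
    under $\tau_x$ is $\PP_{xP}$.
  \item \emph{Independence at a distance.} For some $\varrho>0$ and all
    $P\in X$, the restrictions $\omega|_{P\cap V_1}$ and $\omega|_{P\cap V_2}$
    are independent under $\PP_P$ whenever $V_1,V_2\subseteq M$ obey
    $d(V_1,V_2)>\varrho$.
  \item \emph{$M$-compatibility.} $E_f$ is Borel measurable for each
    $f\in C_b(\hX)$.
  \item \emph{$C$-compatibility.} $E_f$ is continuous for each
    $f\in C_b(\hX)$.
  \end{enumerate}
\end{ass}

The one estimate of this paper leads to the following statement, which does not
involve the F{\o}lner property.

\begin{proposition}[Law of large numbers]\label{prop:lln}
  Suppose that Assumption~\textup{\ref{ass:col}\,(ii)} holds. Let
  $g:\hX\to[0,1]$ be continuous and local, and let $(D_n)_{n\in\NN}$ be an
  exhaustion. Then, for every $P\in X$,
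  \[
    \lim_{n\to\infty}\big(A_ng-\nu_P(A_ng)\big)=0
    \qquad\text{$\nu_P$-almost surely.}
  \]
\end{proposition}

We can now state the theorem of M\"uller and Richard.

\begin{theorem}[Ergodic theorem]\label{thm:main}
  Let $\mu$ be an ergodic invariant Borel probability measure on $X$, and
  suppose that Assumptions~\textup{\ref{ass:col}\,(i)--(iii)} hold.
  \begin{enumerate}
  \item There is exactly one Borel probability measure $\hmu$ on $\hX$ with
    \begin{equation}\label{eq:fubini}
      \hmu(f)=\int_X\dd\mu(P)\int_{\Omega_P}\dd\PP_P(\omega)\,f(P^{(\omega)})
    \end{equation}
    for all $f\in L^1(\hX,\hmu)$. It is $T$-invariant and ergodic.
  \item Let $f\in L^1(\hX,\hmu)$, and let $(D_n)_{n\in\NN}$ be a tempered
    F{\o}lner sequence. Then
    \begin{equation}\label{eq:limit}
      \lim_{n\to\infty}\frac1{\vol(D_n)}\int_{D_n}\dd x\,f(xP^{(\omega)})
      =\hmu(f)
    \end{equation}
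    holds $\hmu$-almost everywhere, and it holds for $\mu$-almost all $P\in X$
    and $\PP_P$-almost all $\omega\in\Omega_P$.
  \item Suppose in addition that $X$ is uniquely ergodic and that
    Assumption~\textup{\ref{ass:col}\,(iv)} holds. Let $(D_n)_{n\in\NN}$ be any
    F{\o}lner sequence. Then, for \emph{every} $P\in X$ and $\PP_P$-almost all
    $\omega\in\Omega_P$, the relation \eqref{eq:limit} holds simultaneously for
    all $f\in C_b(\hX)$.
  \end{enumerate}
\end{theorem}

\begin{remarks}\label{rem:main}
  (i) Theorem~\ref{thm:lind} enters only in part~(ii). This use cannot be
  avoided, since for a single colour part~(ii) is Lindenstrauss' theorem
  for~$X$.

  \smallskip
  (ii) Ergodicity of $\hmu$ is stated in \cite{MR13} without assuming
  amenability, but the argument given there uses a F{\o}lner sequence. The
  proof below covers non-amenable groups as well.

  \smallskip
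  (iii) In \cite{MR13} the space $\hX$ is treated as compact, so that
  $C(\hX)=C_b(\hX)$. Compactness can fail when $\bA$ is not compact: for
  $M=T=\ZZ$, $X=\{\ZZ\}$ and $\bA=\NN$, the constant colourings
  $\omega\equiv k$ converge vaguely to the empty set. This is why we write
  $C_b(\hX)$. Nothing is lost by doing so. If $C$-compatibility is required for
  unbounded continuous functions too, then \eqref{eq:limit} holds for each of
  them, for every $P$ and almost all $\omega$, in the situation of part~(iii).
  This is checked at the end of Section~\ref{sec:proofs-col}.

  \smallskip
  (iv) Randomly coloured graphs, encoded as point sets as in
  \cite[Sect.~4]{MR13}, are a special case of the theorem.
\end{remarks}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of results in Section~\ref{sec:sets}}
\label{sec:proofs-sets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

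Both lemmas are standard, and we prove them for completeness.

\begin{proof}[Proof of Lemma~\ref{lem:top}]
  If $u\ge0$ is continuous or the indicator function of an open set, then $u$
  is an increasing limit of functions in $C_c(E)$. Hence
  $\lambda\mapsto\lambda(u)$ is lower semicontinuous on $\cN(E)$. It follows
  that $\cP_r(M)$, the set of all $\lambda\in\cN(M)$ with mass at most one on
  every open ball of radius $r$, is closed. It is compact by (V2), and so
  is~$X$. It also follows that the measures $\lambda\in\cN(\hM)$ with locally
  finite marginal $\lambda(\,\cdot\times\bA)$ form a Borel set and, by (V1),
  that the marginal is a Borel map from this set to $\cN(M)$. The pre-image of
  $X$ under this map is $\hX$.

  Let $x_k\to x$ in $T$, $\lambda_k\to\lambda$ in $\cN(E)$ and
  $\varphi\in C_c(E)$. The functions $\varphi(x_k\,\cdot)$ converge uniformly
  to $\varphi(x\,\cdot)$. They are supported in a common compact set, on which
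  the $\lambda_k$ have bounded mass. Thus
  $f_\varphi(x_k\lambda_k)\to f_\varphi(x\lambda)$, and the action is
  continuous.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
  Choose $\varphi_1,\varphi_2,\ldots\in C_c(\hM)$ as in (V1). The functions
  $g_j:=\exp(-f_{\varphi_j})$ are continuous and local, and so are their finite
  products, which we collect in $\cG$. The map
  $\iota:=(g_j)_{j\in\NN}:\hX\to[0,1]^{\NN}$ is a homeomorphism onto its image.
  Convergence on $\cG$ means that all moments of $\nu_n\circ\iota^{-1}$
  converge to those of $\nu\circ\iota^{-1}$. By the Stone--Weierstra{\ss}
  theorem, these measures then converge weakly. Every open set
  $O\subseteq\hX$ is the pre-image of an open subset of the cube. So the
  portmanteau theorem \cite[Thm.~2.1]{Bi99} gives
  $\liminf_n\nu_n(O)\ge\nu(O)$, and its converse direction gives weak
  convergence on $\hX$. The last claim is the case of a constant sequence.
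\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of results in Section~\ref{sec:col}}
\label{sec:proofs-col}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
  Fix $P\in X$ and write $\EE$ for the expectation under $\PP_P$. Put
  \[
    W_x:=g(xP^{(\omega)})-\EE\big[g(xP^{(\omega)})\big],\qquad
    Z_n:=\int_{D_n}\dd x\,W_x .
  \]
  Then $|W_x|\le1$, and we have to show that $Z_n/v_n\to0$ almost surely.

  Let $V$ be a compact set as in the definition of locality of $g$. The set
  $S:=\{s\in T:d(sV,V)\le\varrho\}$ is compact, because the action is proper
  and the closed $\varrho$-neighbourhood of $V$ is compact. The variable $W_x$
  depends only on the colours in $x^{-1}V$, and
  $d(x^{-1}V,y^{-1}V)=d(yx^{-1}V,V)$. Hence $W_x$ and $W_y$ are independent
  unless $y\in Sx$. Fubini's theorem and unimodularity yield
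  \begin{equation}\label{eq:var}
    \EE[Z_n^2]=\int_{D_n}\dd x\int_{D_n\cap Sx}\dd y\;\EE[W_xW_y]
    \le\vol(S)\,v_n .
  \end{equation}

  Let $n(k)$ be the first index with $v_{n(k)}\ge k^2$. By \eqref{eq:var}, the
  series $\sum_k(Z_{n(k)}/v_{n(k)})^2$ has expectation at most
  $\vol(S)\sum_kk^{-2}$. So its terms tend to zero almost surely. For large $n$
  put $k:=\lfloor\sqrt{v_n}\rfloor$. Then $D_{n(k)}\subseteq D_n$ and
  $k^2\le v_{n(k)}\le v_n<(k+1)^2$, whence
  \[
    \frac{|Z_n|}{v_n}\le\frac{|Z_{n(k)}|}{v_{n(k)}}+\frac{2k+1}{k^2}
    \longrightarrow0\qquad\text{almost surely.}\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  (i) By $M$-compatibility and monotone limits, $P\mapsto\nu_P(B)$ is
  measurable for open $B\subseteq\hX$. By Dynkin's lemma, it is measurable for
  all Borel sets $B$. Thus
  \begin{equation}\label{eq:def}
    \hmu(B):=\int_X\dd\mu(P)\,\nu_P(B)
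  \end{equation}
  defines a probability measure. It obeys \eqref{eq:fubini} by linearity and
  monotone convergence, and \eqref{eq:fubini} in turn forces \eqref{eq:def}.
  Covariance says that $\nu_{xP}(B)=\nu_P(x^{-1}B)$, so $\hmu$ is invariant.

  Let $B$ be an invariant Borel set with $c:=\hmu(B)>0$. The function
  $P\mapsto\nu_P(B)$ is invariant, and hence equal to $c$ for $\mu$-almost all
  $P$. Take $g\in\cG$ and any exhaustion. Since $B$ and $\hmu$ are invariant,
  we have for every $n$
  \begin{align*}
    \hmu(1_Bg)-c\,\hmu(g)
    &=\hmu(1_BA_ng)-c\,\hmu(A_ng)\\
    &=\int_X\dd\mu(P)\int_B\dd\nu_P\,\big(A_ng-\nu_P(A_ng)\big).
  \end{align*}
  The last expression tends to zero by Proposition~\ref{prop:lln} and bounded
  convergence. So the probability measures $c^{-1}1_B\hmu$ and $\hmu$ agree on
  $\cG$. They are equal by Lemma~\ref{lem:test}, which gives $\hmu(B)=1$.

  \smallskip
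  (ii) By part~(i) and Lemma~\ref{lem:top}, Theorem~\ref{thm:lind} applies to
  $\hmu$. It yields \eqref{eq:limit} outside a Borel set $N$ with $\hmu(N)=0$.
  By \eqref{eq:def}, we have $\nu_P(N)=0$ for $\mu$-almost all $P$.

  \smallskip
  (iii) Fix $P\in X$ and consider the probability measures
  $\mu_n:h\mapsto A_nh(P)$ on the compact space $X$. For $h\in C(X)$ and
  $y\in T$ we have
  \[
    \big|\mu_n\big(h(y\,\cdot)\big)-\mu_n(h)\big|
    \le\|h\|_\infty\,\frac{\vol(yD_n\triangle D_n)}{v_n}\longrightarrow0 .
  \]
  Every weak limit point of $(\mu_n)_{n\in\NN}$ is therefore invariant, and so
  $\mu_n\to\mu$ weakly by unique ergodicity. For $g\in\cG$, covariance and
  continuity of $E_g$ now give
  \[
    \nu_P(A_ng)=\mu_n(E_g)\longrightarrow\mu(E_g)=\hmu(g).
  \]
  As $\cG$ is countable, Proposition~\ref{prop:lln} shows that, for
  $\PP_P$-almost all $\omega$, we have $A_ng(P^{(\omega)})\to\hmu(g)$ for all
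  $g\in\cG$. Lemma~\ref{lem:test}, applied to the probability measures
  $f\mapsto A_nf(P^{(\omega)})$, extends this to all $f\in C_b(\hX)$.
\end{proof}

\begin{proof}[Proof of Remark~\textup{\ref{rem:main}\,(iii)}]
  Suppose that $E_F$ is finite and continuous for every $F\in C(\hX)$. Let
  $f\in C(\hX)$ and $u_k:=\max\{|f|-k,0\}$. If for each $k\in\NN$ there were
  $P_k\in X$ with $\nu_{P_k}(u_k)>0$, then the locally finite sum
  $F:=\sum_kk\,u_k/\nu_{P_k}(u_k)$ would be continuous with $E_F(P_k)\ge k$.
  This is impossible, as $X$ is compact. Hence there is $k$ such that
  $|f|\le k$ holds $\nu_P$-almost surely for all $P\in X$. By covariance and
  Fubini's theorem, truncating $f$ at $\pm k$ changes neither side of
  \eqref{eq:limit}, for every $P$ and $\PP_P$-almost all $\omega$. So
  Theorem~\ref{thm:main}\,(iii) applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
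\end{document}
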